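\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\f}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}

\begin{document}

\title{Univoque bases and Hausdorff dimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix the digit set $\{0,\ldots,M\}$. Let $\mathcal U_q'$ be the set of unique expansions in base $q$, and let $\mathcal U$ be the set of bases in which $1$ has only one expansion. Kong, Li, L\"u and de Vries characterized the points of $\mathcal U$, and the points at which $\mathcal U$ accumulates from the left, by the Hausdorff dimensions of the sets $\mathcal U_r'\setminus\mathcal U_p'$ and $\mathcal U\cap(p,r)$. We give a short proof of both characterizations, starting from the lexicographic criterion for uniqueness. One explicit construction yields both the positivity and the vanishing of these dimensions. The proof uses neither Thue--Morse sequences nor the structure of the gaps of $\overline{\mathcal U}$.
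\end{abstract}

\keywords{univoque bases, unique expansions, Hausdorff dimension, Lyndon factorization}
\subjclass[2020]{11A63, 37B10, 28A78}

\maketitle

\section{Introduction}\label{sec:intro}

The study of expansions in a real base goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. Fix an integer $M\ge1$ and let $q\in(1,M+1]$. A sequence $d=d_1d_2\cdots$ of digits from $\set{0,\ldots,M}$ is a \emph{$q$-expansion} of the number
\[
\pi_q(d):=\sum_{i=1}^\f d_iq^{-i}.
\]
We write $\U_q'$ for the set of sequences $d$ such that $\pi_q(d)$ has no other $q$-expansion. These sets increase with $q$. The base $q$ is \emph{univoque} if $1$ has exactly one $q$-expansion, and $\U$ denotes the set of univoque bases. Its maximum is $M+1$ and its minimum is the Komornik--Loreti constant $q'$ (see \cite{KL2002}). We denote the connected components of the complement of its closure as follows:
\begin{equation}\label{eq:gaps}
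(1,M+1]\setminus\ov{\U}=(1,q')\cup\bigcup(q_0,q_0^*).
\end{equation}

De Vries \cite{deVries} characterized $\U$ and $\ov\U$ by the cardinality of the differences $\U_r'\setminus\U_p'$. Kong, Li, L\"u and de Vries \cite{KLLV} then proved the following two theorems on Hausdorff dimension. The first one, taken at $q=q'$, settled a question of Sidorov \cite{Sidorov}.

\begin{theorem}\label{th:right}
For $q\in(1,M+1]$, each of the following conditions implies the other two.
\begin{enumerate}
\item[{\rm(i)}] $q\in\U$.
\item[{\rm(ii)}] $\dim_H\pi_{M+1}(\U_r'\setminus\U_q')>0$ for every $r\in(q,M+1]$.
\item[{\rm(iii)}] $\dim_H(\U\cap(q,r))>0$ for every $r\in(q,M+1]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:left}
For $q\in(1,M+1]$, each of the following conditions implies the other two.
\begin{enumerate}
\item[{\rm(i)}] $q\in\ov\U\setminus(\bigcup\set{q_0^*}\cup\set{q'})$.
\item[{\rm(ii)}] $\dim_H\pi_{M+1}(\U_q'\setminus\U_p')>0$ for every $p\in(1,q)$.
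\item[{\rm(iii)}] $\dim_H(\U\cap(p,q))>0$ for every $p\in(1,q)$.
\end{enumerate}
\end{theorem}

The proof in \cite{KLLV} is built on the endpoints $q_0^*$. It uses their density in $\ov\U$, the description of their expansions as generalized Thue--Morse sequences, and lexicographic inequalities for those sequences \cite{dVK,KL2007,KongLi}. Positive dimension comes from a graph-directed construction to the right of each $q_0^*$. Zero dimension comes from a separate classification of the sequences in $\U'_{q_0^*}\setminus\U'_{q_0}$, together with the results of \cite{GS,KLD} for bases up to $q'$. Allaart \cite{Allaart} also obtained a zero-dimension result at $q_0^*$ from the Thue--Morse structure. Subsequent work \cite{ABK,KKLL} led to the exact formula of Allaart and Kong \cite{AK} for the dimension of $\U$ in any interval. That formula gives much more than positivity, but it requires in addition the theory of entropy plateaus and their renormalization.

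The purpose of this paper is to prove Theorems \ref{th:right} and \ref{th:left} without any of these tools. We deduce both from a statement about a single interval, analogous to \cite[Theorem 1.2]{deVries}.

\begin{theorem}\label{th:interval}
For $1<p<r\le M+1$, each of the following conditions implies the other two.
\begin{enumerate}
\item[{\rm(i)}] $\U\cap[p,r)\ne\emptyset$.
\item[{\rm(ii)}] $\dim_H\pi_{M+1}(\U_r'\setminus\U_p')>0$.
\item[{\rm(iii)}] $\dim_H(\U\cap(p,r))>0$.
\end{enumerate}
\end{theorem}

The idea is as follows. The expansions of $1$ in univoque bases $q<M+1$ are described by a lexicographic test, with one condition for each shift. Suppose that an arbitrary sequence $y$ first fails this test at the $n$th shift, where $n\ge2$. We write down a Cantor set of sequences that pass the test, exceed $y$, and begin with $y_1\cdots y_{n-1}$. If $[p,r)$ meets $\U$, this gives positive dimension. If $[p,r)$ misses $\U$, there is no room for such a Cantor set. This forces the sequences in $\U_r'\setminus\U_p'$ to be made of pieces copied from the expansion of $1$ in base $r$, which gives dimension zero.

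Several ingredients are borrowed, although we prove them here. Words satisfying \eqref{eq:w} below are a standard tool (cf.~\cite{AK,KL2007,KongLi}). Concatenating such words behind a dominating prefix is the method of \cite[Lemmas 3.2 and 3.7]{KLLV}, see also \cite[Section 3]{AK}, and the Lipschitz estimate in Section \ref{sec:positive} is that of \cite[Lemma 3.6]{KLLV}. The way we cut a sequence in Lemma \ref{lem:cut} is modelled on the Lyndon factorization of infinite words \cite{SMDS}. The simplification comes from attaching the construction to the first failure of an arbitrary sequence, and from using it for both directions of the theorem.

Section \ref{sec:prelim} collects the classical facts that we need, and Section \ref{sec:proofs} contains the proofs of the three theorems.

\section{Preliminaries}\label{sec:prelim}

All words and sequences have digits in $\set{0,\ldots,M}$. The length of a word $v$ is $|v|$, and $v^\f=vvv\cdots$. A bar denotes \emph{reflection}, which replaces every digit $c$ by $M-c$. If the last digit of $v$ is less than $M$, then $v^+$ is obtained from $v$ by adding $1$ to that digit. The shift is denoted by $\si$, and the sequences $\si^nx=x_{n+1}x_{n+2}\cdots$, $n\ge0$, are the \emph{tails} of $x$.

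Sequences, and words of equal length, are compared lexicographically. Reflection reverses this order. Limits of sequences are taken digit by digit. Thus a monotone sequence of sequences converges, weak inequalities pass to limits, and strict inequalities persist under small perturbations.

For $q\in(1,M+1]$, one $q$-expansion of $1$ is the \emph{greedy} one, in which each digit in turn is the largest that keeps the partial sum at most $1$. We denote by $\al(q)$ the \emph{quasi-greedy} expansion, that is, the largest $q$-expansion of $1$ not ending in $0^\f$. The next two lemmas are essentially due to Parry \cite{Parry}; see \cite{BK} or \cite[Section 2]{dVKL2022}.

\begin{lemma}\label{lem:alpha}
The map $\al$ is a strictly increasing bijection from $(1,M+1]$ onto the set of sequences $a$ that do not end in $0^\f$ and satisfy $\si^na\le a$ for all $n\ge1$. In particular, the first digit of $\al(q)$ is positive.
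\end{lemma}

\begin{lemma}\label{lem:unique}
For $q\in(1,M+1]$, a sequence $d$ lies in $\U_q'$ if and only if, for all $n\ge1$,
\[
\si^nd<\al(q)\ \text{ when }\ d_1\cdots d_n\ne M^n,\qquad
\si^nd>\ov{\al(q)}\ \text{ when }\ d_1\cdots d_n\ne 0^n.
\]
\end{lemma}

We define the \emph{first failure time} of a sequence $y$ by
\[
\tau(y):=\inf\set{n\ge1:\ \si^ny\ge y\ \text{ or }\ \si^ny\le\ov y}.
\]
So $\tau(y)=\f$ means that $\ov y<\si^ny<y$ for all $n\ge1$. In this notation the usual test for univoque bases reads as follows (see \cite{EJK} and \cite[Theorem 2.5]{dVKL2016}).

\begin{lemma}\label{lem:test}
The map $\al$ sends $\U\setminus\set{M+1}$ onto the set of sequences $x$ with $\tau(x)=\f$.
\end{lemma}

These three lemmas are the only results on unique expansions that we take for granted. The next fact is also known \cite{KL2007,dVKL2016}, and we include its proof.

\begin{lemma}\label{lem:closed}
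If $q>1$ is the limit of a strictly decreasing sequence $(q_j)$ in $\U$, then $q\in\U$.
\end{lemma}

\begin{proof}
The sequences $\al(q_j)$ decrease strictly to a limit $z\ge\al(q)$, and $\ov z\le\si^nz\le z$ for all $n\ge1$ by Lemma \ref{lem:test}. Suppose that equality occurs in one of the latter inequalities. Then $z=v^\f$ for some word $v$. For large $j$ the sequence $x=\al(q_j)$ begins with $v$, so $x=v\,\si^{|v|}x\le vx$. Iterating gives $x\le v^\f=z$, a contradiction. Hence $\tau(z)=\f$, and $z=\al(t)$ for some $t\in\U$. Since $q\le t\le q_j$ for all $j$, we have $t=q$.
\end{proof}

On Hausdorff dimension we use only textbook facts \cite{Falconer}. It is countably stable and does not increase under Lipschitz maps. A self-similar set made of two disjoint copies of itself, each scaled by $1/R$, has dimension $\log2/\log R$.

\section{Proofs of Theorems \ref{th:right}, \ref{th:left} and \ref{th:interval}}\label{sec:proofs}

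\subsection{Proof of Theorem \ref{th:interval} for (i) $\Rightarrow$ (ii), (iii)}\label{sec:positive}

We first extract a word from the first failure of a sequence, and then build a Cantor set out of this word.

\begin{lemma}\label{lem:word}
Let $y$ be a sequence with $2\le n:=\tau(y)<\f$. Then there is a word $w$ of length $n$, beginning with $y_1\cdots y_{n-1}$, such that $y_1\cdots y_{2n}\le w\ov w$ and
\begin{equation}\label{eq:w}
\ov{w_1\cdots w_{n-i}}<w_{i+1}\cdots w_n\le w_1\cdots w_{n-i}\qquad\text{for all }0<i<n.
\end{equation}
\end{lemma}

\begin{proof}
For $0<i<n$ we have $\ov y<\si^iy<y$, and hence
\[
\ov{y_1\cdots y_{n-i}}\le y_{i+1}\cdots y_n\le y_1\cdots y_{n-i}.
\]
If equality holds on the left, then cancelling the common prefix in $\si^iy>\ov y$ gives $\si^ny>\ov{\si^{n-i}y}>\ov y$. In the same way, equality on the right gives $\si^ny<\si^{n-i}y<y$.

So if $\si^ny\le\ov y$, all the left inequalities are strict, and we take $w=y_1\cdots y_n$. Otherwise $\si^ny\ge y$, and all the right inequalities are strict. In particular $y_n<y_1\le M$, and we take $w=(y_1\cdots y_n)^+$.
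\end{proof}

Keep $y$, $n$ and $w$ as in Lemma \ref{lem:word}. Taking $i=n-1$ in \eqref{eq:w} gives $\ov{w_1}<w_n\le w_1$. Hence $w_n>0$, so the word $u:=(\ov w)^+$ is defined. Since $n\ge2$, the first digit of $u$ is $\ov{w_1}$, and therefore
\begin{equation}\label{eq:order}
\ov w<u<w.
\end{equation}
We set
\[
F(y):=\set{wuuu\,B_1B_2B_3\cdots\ :\ B_k\in\set{\ov ww\ov ww,\ \ov wwuu}\text{ for all }k\ge1}.
\]

\begin{lemma}\label{lem:cantor}
Let $y$ be a sequence with $2\le n:=\tau(y)<\f$. Then every $x\in F(y)$ satisfies
\[
x_1\cdots x_{n-1}=y_1\cdots y_{n-1},\qquad x>y\qquad\text{and}\qquad\tau(x)=\f.
\]
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma \ref{lem:word}, because $x$ begins with $wu>w\ov w$. It remains to show that $\ov x<\si^jx<x$ for every $j\ge1$. We regard $x$ as a sequence of blocks $w$, $u$, $\ov w$ of length $n$.

Case (I). $j$ is a multiple of $n$. Then $\si^jx$ begins with $u$, $\ov ww$, $w\ov w$ or $wuu\ov w$. On the other hand, $x$ begins with $wuuu$ and $\ov x$ begins with $\ov w\,\ov u$. Both inequalities now follow from \eqref{eq:order} and its consequence $\ov u<w$.

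Case (II). $j\equiv i\pmod n$ with $0<i<n$. It suffices to show that the first $n$ digits of $\si^jx$ form a word strictly between $\ov w$ and $w$. This word straddles one of the pairs
\[
w\ov w,\quad wu,\quad u\ov w,\quad uu,\quad \ov ww.
\]
The last pair is the reflection of the first, so by symmetry we may omit it. For the other pairs the word is $c_{i+1}\cdots c_n\,\ov{w_1\cdots w_i}$ with $c\in\set{w,u}$. We have
\[
\ov{w_1\cdots w_{n-i}}<c_{i+1}\cdots c_n\le w_1\cdots w_{n-i}.
\]
Indeed, for $c=w$ this is \eqref{eq:w}, and for $c=u$ it follows by reflecting \eqref{eq:w} and adding $1$ to the last digit of the middle term. Moreover, $\ov{w_1\cdots w_i}<w_{n-i+1}\cdots w_n$ by \eqref{eq:w} with $n-i$ in place of $i$. Together these give $\ov w<c_{i+1}\cdots c_n\,\ov{w_1\cdots w_i}<w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:interval} for {\rm(i)} $\Rightarrow$ {\rm(ii), (iii)}]
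Take $q\in\U\cap[p,r)$ and put $a=\al(q)$, $b=\al(r)$. Choose $N\ge1$ with $a_1\cdots a_N<b_1\cdots b_N$. Since $\tau(a)=\f$, the finitely many strict inequalities $\ov a<\si^ia<a$, $1\le i\le N$, remain true when $a$ is replaced by
\[
y:=a_1\cdots a_mM^\f\ge a
\]
with $m$ large. As $\si^my=M^\f\ge y$, the number $n:=\tau(y)$ satisfies $N<n\le m$. By Lemma \ref{lem:cantor} every $x\in F(y)$ exceeds $a$ and begins with $a_1\cdots a_N$, and so
\begin{equation}\label{eq:between}
\al(p)<x<\al(r)\quad\text{and}\quad\tau(x)=\f\qquad\text{for all }x\in F(y).
\end{equation}

By \eqref{eq:between} and Lemma \ref{lem:unique} we have $0x\in\U_r'\setminus\U_p'$ for all $x\in F(y)$. In particular $\pi_{M+1}$ is injective on $F(y)$, because $\U_r'\subseteq\U_{M+1}'$. Thus $\pi_{M+1}(F(y))$ is a self-similar set with two disjoint pieces of ratio $(M+1)^{-4n}$, and
\[
\dim_H\pi_{M+1}(\U_r'\setminus\U_p')\ge\dim_H\pi_{M+1}(F(y))=\frac{\log2}{4n\log(M+1)}>0.
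\]
This is (ii).

By \eqref{eq:between} and Lemmas \ref{lem:alpha} and \ref{lem:test} we have $F(y)=\al(Q)$ for a set $Q\subseteq\U\cap(p,r)$. So (iii) will follow once we show that $\pi_{M+1}\circ\al$ is Lipschitz on $Q$. Let $s<t$ be in $Q$, and let $k$ be the first position at which $x:=\al(t)$ differs from $\al(s)$. The expansion $\al(s)$ is unique, hence greedy, and its $k$th digit is less than $x_k$. Also, one of $x_{k+1},\ldots,x_{k+2n}$ is positive, since $w$ and $u$ end in positive digits and no two consecutive blocks of $x$ equal $\ov w$. These two observations give
\[
\sum_{i=1}^kx_is^{-i}>1\qquad\text{and}\qquad\sum_{i=1}^kx_it^{-i}\le1-(M+1)^{-k-2n}.
\]
Subtracting, we get
\[
(M+1)^{-k-2n}<\sum_{i=1}^\f M(s^{-i}-t^{-i})=\frac{M(t-s)}{(s-1)(t-1)}.
\]
Therefore
\[
|\pi_{M+1}(\al(t))-\pi_{M+1}(\al(s))|\le(M+1)^{1-k}\le\frac{M(M+1)^{2n+1}}{(p-1)^2}\,(t-s).\qedhere
\]
\end{proof}

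\subsection{Proof of Theorem \ref{th:interval} for (ii) $\Rightarrow$ (i) and (iii) $\Rightarrow$ (i)}\label{sec:zero}

Put $b=\al(r)$. Let $D$ consist of the words $b_1\cdots b_{n-1}c$, where $n\ge1$ and $c$ is any digit, and of their reflections. Then $D$ contains at most $2(M+1)$ words of each length.

\begin{lemma}\label{lem:cut}
Suppose that $\U\cap[p,r)=\emptyset$, and let $d\in\U_r'\setminus\U_p'$. Then $d$ is eventually periodic, or some tail of $d$ is a concatenation of words from $D$ whose lengths tend to infinity.
\end{lemma}

\begin{proof}
Let $I$ be the set of sequences $y$ with $\al(p)\le y<b$. By Lemmas \ref{lem:alpha} and \ref{lem:test}, the hypothesis says that $\tau$ is finite on $I$. We claim that
\begin{equation}\label{eq:copy}
y_1\cdots y_{\tau(y)}\in D\qquad\text{for all }y\in I.
\end{equation}
If not, then $n:=\tau(y)\ge2$ and $y_1\cdots y_{n-1}<b_1\cdots b_{n-1}$ for some $y\in I$. By Lemma \ref{lem:cantor}, any $x\in F(y)$ then lies in $I$ and has $\tau(x)=\f$, which is impossible.

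Since $d\notin\U_p'$, one of the conditions of Lemma \ref{lem:unique} fails in base $p$. After reflecting $d$ if necessary, we have $y^{(0)}:=\si^md\ge\al(p)$ for some $m$ with $d_1\cdots d_m\ne M^m$. In particular $d_{m+1}>0$. Lemma \ref{lem:unique} in base $r$ now gives
\begin{equation}\label{eq:tails}
y^{(0)}<b\qquad\text{and}\qquad\ov b<\si^jy^{(0)}<b\quad\text{for all }j\ge1.
\end{equation}
Thus $y^{(0)}\in I$. Given $y^{(k)}\in I$, put $n_k=\tau(y^{(k)})$, let $v_k$ be the prefix of $y^{(k)}$ of length $n_k$, and set
\[
y^{(k+1)}:=\max\set{\si^{n_k}y^{(k)},\ \ov{\si^{n_k}y^{(k)}}}.
\]
Then $y^{(k+1)}\ge y^{(k)}$ by the definition of $\tau$, and $y^{(k+1)}<b$ by \eqref{eq:tails}. So $y^{(k+1)}\in I$ and the process continues. For every $k$ we have
\begin{equation}\label{eq:step}
y^{(k)}=v_k\,y^{(k+1)}\qquad\text{or}\qquad y^{(k)}=v_k\,\ov{y^{(k+1)}}.
\end{equation}
Hence $y^{(0)}$ is the concatenation of $v_0,v_1,\ldots$, some of them reflected. All these words lie in $D$ by \eqref{eq:copy}, so we are done if $n_k\to\f$.

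Otherwise, one of the alternatives in \eqref{eq:step} holds for infinitely many $k$ with the same word $v_k=v$. Let $z$ be the limit of the nondecreasing sequence $(y^{(k)})$.
\begin{itemize}
\item If $y^{(k)}=vy^{(k+1)}$ for infinitely many $k$, then $z=vz$, so $z=v^\f$. For such $k$ we have $y^{(k)}\ge vy^{(k)}$, and iterating gives $y^{(k)}\ge v^\f=z$.
\item If $y^{(k)}=v\,\ov{y^{(k+1)}}$ for infinitely many $k$, then $z=v\ov z$, so $z=(v\ov v)^\f$. For such $k$ the inequality $y^{(k+1)}\le z$ gives $y^{(k)}\ge v\ov z=z$.
\end{itemize}
In both cases some $y^{(k)}$ equals the periodic sequence $z$, and so $d$ is eventually periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:interval} for {\rm(ii)} $\Rightarrow$ {\rm(i)} and {\rm(iii)} $\Rightarrow$ {\rm(i)}]
The second implication is obvious. For the first, suppose that $\U\cap[p,r)=\emptyset$. Given $s>0$, choose $L$ so large that
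\[
\theta:=\sum_{v\in D,\ |v|\ge L}(M+1)^{-s|v|}\le2(M+1)\sum_{n\ge L}(M+1)^{-sn}<1.
\]
Let $Z$ be the set of infinite concatenations of words from $D$ of length at least $L$. Prescribing the first $k$ words $v_1,\ldots,v_k$ confines the image under $\pi_{M+1}$ to an interval of length $(M+1)^{-|v_1|-\cdots-|v_k|}$. The $s$th powers of these lengths add up to $\theta^k$, which tends to $0$. Hence $\dim_H\pi_{M+1}(Z)\le s$.

By Lemma \ref{lem:cut}, the set $\pi_{M+1}(\U_r'\setminus\U_p')$ is covered by a countable set and countably many affine copies of $\pi_{M+1}(Z)$. Its dimension is therefore at most $s$. As $s>0$ was arbitrary, (ii) fails.
\end{proof}

\subsection{Proofs of Theorems \ref{th:right} and \ref{th:left}}

\begin{proof}[Proof of Theorem \ref{th:right}]
By Theorem \ref{th:interval}, each of (ii) and (iii) says that $\U\cap[q,r)\ne\emptyset$ for all $r\in(q,M+1]$. This certainly holds if $q\in\U$. Conversely, it implies $q\in\U$, by Lemma \ref{lem:closed} if $q<M+1$ and trivially if $q=M+1$.
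\end{proof}

\begin{proof}[Proof of Theorem \ref{th:left}]
By Theorem \ref{th:interval}, each of (ii) and (iii) says that $\U\cap[p,q)\ne\emptyset$ for all $p\in(1,q)$. This fails exactly when some nonempty open interval with right endpoint $q$ misses $\U$, and hence misses $\ov\U$. That happens exactly when $q$ lies in one of the components in \eqref{eq:gaps} or is the right endpoint of one, which is the negation of (i).
\end{proof}

\begin{remark}
It is noted in \cite{KLLV} that other projections may be used in (ii). Our proof also allows $\pi_\rho$ in Theorem \ref{th:interval}\,(ii), for any $\rho\in[r,M+1]$. Indeed, $\U_r'\subseteq\U_\rho'$, so $\pi_\rho$ is injective on the set $F(y)$ in \eqref{eq:between}, and $\dim_H\pi_\rho(F(y))=\log2/(4n\log\rho)$. The covering argument of Section \ref{sec:zero} works in the same way with intervals of length $\frac{M}{\rho-1}\rho^{-|v_1|-\cdots-|v_k|}$.
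\end{remark}

\end{document}
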